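\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[top=1.3in,bottom=1.3in,left=1.15in,right=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\Diamond$\par\medskip}

\title{A short proof of Gallai's path decomposition conjecture\\for graphs of maximum degree at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy and Perrett proved that every connected graph with $n$ vertices and maximum degree at most five is the union of at most $\lceil n/2\rceil$ edge-disjoint paths. We give a short proof of this theorem, by induction over the graphs whose components all have even order.
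\end{abstract}

\section{Introduction}

A \emph{path decomposition} of a graph $G$ is a set of paths whose edge sets partition $E(G)$. The following conjecture of Gallai was recorded by Lov\'asz.

\begin{conjecture}[\cite{Lovasz}]\label{conj:Gallai}
If $G$ is connected and has $n$ vertices, then $G$ has a path decomposition with at most $\lceil n/2\rceil$ paths.
\end{conjecture}

Write $G_E$ for the graph that remains when the vertices of odd degree are deleted from $G$. Lov\'asz~\cite{Lovasz} settled the case in which $G_E$ has at most one vertex, and Pyber extended this as follows.

\begin{theorem}[\cite{Pyber}]\label{thm:Pyber}
An $n$-vertex graph $G$ for which $G_E$ is a forest has a path decomposition with at most $\lfloor n/2\rfloor$ paths.
\end{theorem}

Weaker conditions on $G_E$ were treated by Fan~\cite{Fan} and by Botler and Sambinelli~\cite{BS}. In another direction, Favaron and Kouider~\cite{FK} proved Conjecture~\ref{conj:Gallai} for Eulerian graphs of maximum degree at most four. Our subject is the following generalisation, due to Bonamy and Perrett.

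\begin{theorem}[\cite{BP}]\label{thm:main}
Every connected $n$-vertex graph $G$ with $\Delta(G)\leq 5$ has a path decomposition with at most $\lceil n/2\rceil$ paths.
\end{theorem}

The proof in~\cite{BP} excludes five configurations from a smallest counterexample, deduces that $G_E$ is a forest, and applies Theorem~\ref{thm:Pyber}. A typical reduction removes two vertices at the cost of one path. This may disconnect the graph, and then the bound is rounded up in each component. Much of the case analysis in~\cite{BP} is there to avoid this loss.

Later papers avoid it by proving the bound $\lfloor n/2\rfloor$ instead, at the price of dealing with the exceptional components $K_3$, $K_5-e$ and, where it can occur, $K_5$. This has been done for maximum degree four~\cite{BSCL}, for maximum degree six when the vertices of degree six are independent~\cite{CFL}, for planar graphs~\cite{BBB}, and for $K_5$-minor-free graphs~\cite{ZLH}.

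In this article we use the fact that only components of odd order cause any loss. Attaching a leaf makes $n$ even, and from then on we ask only that every component have even order. This class has no exceptional graphs, and it is easy to stay inside it. Odd components come in pairs, so if three vertices meet all of them, then there are at most two, and one new edge merges them (Proposition~\ref{prop:parity}). As a result, two configurations and three reductions suffice. Cut-vertices, cut-edges and vertices of degree two need no reductions of their own. As in~\cite{BP}, Theorem~\ref{thm:Pyber} is the only result used without proof.

The overall plan is that of~\cite{BP}, and the reroutings in Claim~\ref{cl:two} and in the first case of Claim~\ref{cl:one} are among those used there. Related reductions on two vertices of small degree appear in~\cite{BBB,ZLH}, and in~\cite{ZLH} the leftover edges may form a short cycle, as they may here. Attaching a leaf is a standard device, and Proposition~\ref{prop:triangle} is known. Our contribution is the choice of induction hypothesis, together with the parity argument that maintains it.

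\section{Definitions and notation}

Graphs are finite and simple, and each path in a decomposition has at least one edge. A component is \emph{odd} if it has an odd number of vertices, and a graph is \emph{balanced} if it has no odd component. We call a path decomposition of a balanced graph $G$ \emph{good} if it has at most $|V(G)|/2$ paths.

The \emph{sides} of an edge $uv$ are the sets $N(u)\setminus\{v\}$ and $N(v)\setminus\{u\}$. If $\Delta(G)\leq5$ and $uv$ is an edge of $G_E$, then each side of $uv$, taken in $G$, has one or three vertices.

For distinct vertices $x,y$ of a graph $F$, we write $F+xy$ or $F+\{x,y\}$ for the graph with edge set $E(F)\cup\{xy\}$ on the same vertices. This is $F$ itself if $xy\in E(F)$. We also put $F+\emptyset=F$. The subpath of a path $P$ from $x$ to $y$ is written $xPy$.

\begin{proposition}\label{prop:parity}
Let $F$ be a graph of even order. Let $X$ be a set of one or three vertices that meets every odd component of $F$ and does not induce a triangle. Then there is an independent set $S\subset X$ with $|S|=|X|-1$ such that $F+S$ is balanced.
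\end{proposition}

\begin{proof}
The number of odd components is even and at most $|X|$. If it is zero, take any independent subset of $X$ of size $|X|-1$. If it is two, then $|X|=3$, and we let $S$ consist of one vertex of $X$ from each odd component.
\end{proof}

The next statement and its proof are a special case of \cite[Lemma~2.3]{BSCL}, which in turn follows~\cite{BJ}.

\begin{proposition}\label{prop:triangle}
If a path $P$ and a triangle have a common vertex but no common edge, then their union decomposes into two paths.
\end{proposition}

\begin{proof}
Let $P$ run from $s$ to $t$, let $x$ be its first vertex on the triangle, and let $y,z$ be the other vertices of the triangle. If $y\notin V(P)$, take $sPx+xzy$ and $yx+xPt$. Otherwise, let $y'$ be the vertex preceding $y$ on $P$. Since $P$ uses no edge of the triangle, $y'\notin\{x,z\}$, so we can take $sPx+xzyy'$ and $y'Px+xy+yPt$.
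\end{proof}

\section{Main Result}

We show that every balanced graph of maximum degree at most five has a good path decomposition. We begin with the reducible configurations.

\begin{lemma}\label{lem:reducible}
Suppose that $G$ is a balanced graph with $\Delta(G)\leq5$ and no good path decomposition, chosen with as few vertices as possible. Then neither of the following configurations occurs in $G$.
\begin{itemize}
\item[$C_1$:] An edge $uv$ of $G_E$ such that $u$ and $v$ have at least two common neighbours in $G$, and some side of $uv$ induces a connected graph.
\item[$C_2$:] An edge $uv$ of $G_E$ such that $uv$ is not a cut-edge of $G$, and neither side of $uv$ induces a triangle.
\end{itemize}
\end{lemma}

\begin{proof}
Each component of $G$ is balanced, so $G$ is connected by minimality. Its order $n$ is even. Given an edge $uv$ as in $C_1$ or $C_2$, put
\[
A=N(u)\setminus\{v\},\qquad B=N(v)\setminus\{u\},\qquad H=G-u-v.
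\]
We shall obtain a balanced graph $G'$ by adding at most two edges to $H$, so that no vertex has larger degree in $G'$ than in $G$. By minimality, $G'$ has a path decomposition $\mathcal D$ with at most $n/2-1$ paths. To reach a contradiction, it is then enough to turn $\mathcal D$ into a path decomposition of $G$ with one more path. Figure~\ref{fig:reductions} shows the three ways in which we do this.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  vx/.style={draw,circle,fill=white,minimum size=6pt,inner sep=0pt},
  del/.style={vx,fill=black},
  oldpath/.style={red,very thick},
  newpath/.style={blue,very thick,dashed}]
\begin{scope}
\node[del,label=below left:$u$] (u) at (0,0) {};
\node[del,label=below right:$v$] (v) at (1.4,0) {};
\node[vx,label=below:$x$] (x) at (0.7,-1) {};
\node[vx,label=above:$y$] (y) at (0.7,1) {};
\node[vx,label=left:$a$] (a) at (-0.8,0.7) {};
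\node[vx,label=right:$b$] (b) at (2.2,0.7) {};
\draw[oldpath] (y)--(v)--(u)--(a);
\draw[newpath] (b)--(v)--(x)--(u)--(y);
\draw[blue,very thick,dotted] (y)--(a);
\end{scope}
\begin{scope}[xshift=5.5cm]
\node[vx,label=above:$x$] (x) at (90:1.15) {};
\node[vx,label=left:$y$] (y) at (162:1.15) {};
\node[del,label=below:$u$] (u) at (234:1.15) {};
\node[del,label=below:$v$] (v) at (306:1.15) {};
\node[vx,label=right:$a$] (a) at (18:1.15) {};
\draw[oldpath] (x)--(u)--(y);
\draw[double,thick] (x)--(v)--(u);
\draw[newpath] (x)--(y)--(v)--(a)--(u);
\end{scope}
\begin{scope}[xshift=9cm]
\node[del,label=left:$u$] (u) at (0,0) {};
\node[del,label=right:$v$] (v) at (1.6,0) {};
\node[vx] (s1) at (-0.45,1) {};
\node[vx] (s2) at (0.45,1) {};
\node[vx] (t1) at (1.15,1) {};
\node[vx] (t2) at (2.05,1) {};
\node at (0,1.35) {$S$};
\node at (1.6,1.35) {$T$};
\node[vx,label=below:$a$] (a) at (0,-1) {};
\node[vx,label=below:$b$] (b) at (1.6,-1) {};
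\draw[oldpath] (s1)--(u)--(s2);
\draw[oldpath] (t1)--(v)--(t2);
\draw[newpath] (a)--(u)--(v)--(b);
\end{scope}
\end{tikzpicture}
\caption{The two reductions of $C_1$ and the reduction of $C_2$. Solid paths replace edges of $G'$, the doubled path extends a path of $\mathcal D$, and the dashed path is new. The dotted edge belongs to the new path if it is present in $G$.}
\label{fig:reductions}
\end{figure}

\begin{claim}\label{cl:one}
Configuration $C_1$ does not occur.
\end{claim}

\begin{proofclaim}
Suppose that it does, and that $B$ induces a connected graph. Write $A=\{x,y,a\}$ and $B=\{x,y,b\}$, where possibly $a=b$. If $A=B$ and this set does not induce a triangle, choose the names so that $ya\notin E(G)$. Let $G'=H+ya$. Every component of $H$ meets $A\cup B$, and this set induces a connected subgraph of $G'$. So $G'$ is connected, and hence balanced.
\begin{enumerate}
\item \emph{Suppose that $a\neq b$ or $ya\notin E(G)$.} In the path of $\mathcal D$ that contains $ya$, replace this edge with $yvua$. The edges of $G$ left uncovered form the path $bvxuy$ if $ya\notin E(G)$, and the path $bvxuya$ otherwise. Add this path.

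\item \emph{Suppose that $a=b$ and $ya\in E(G)$.} By our choice of names, $\{u,v,x,y,a\}$ induces $K_5$. Thus $G'=H$, and $x,y,a$ play the same role. Since $G$ is connected and $n$ is even, one of them, say $x$, has a neighbour outside this $K_5$. Then $x$ has degree five in $G$ and three in $G'$, so some $P\in\mathcal D$ ends at $x$. As $P$ has only one edge at $x$, we may assume, exchanging $y$ and $a$ if necessary, that $xy$ lies on a path $Q\in\mathcal D$ other than $P$. Replace $xy$ with $xuy$ in $Q$, extend $P$ with $xvu$, and add the path $xyvau$.
\end{enumerate}
In both cases we have decomposed $G$ into $|\mathcal D|+1$ paths.
\end{proofclaim}

\begin{claim}\label{cl:two}
Configuration $C_2$ does not occur.
\end{claim}

\begin{proofclaim}
Suppose that it does. We apply Proposition~\ref{prop:parity} first to $A$ and then to $B$.

Let $F$ be obtained from $G$ by deleting the edges between $u$ and $A$, so that $u$ becomes a leaf attached to $v$. Since $G-uv$ is connected, every vertex of $G-u$ has a path to $A$ in $G-u$. Hence $A$ meets every component of $F$. Proposition~\ref{prop:parity} gives $a\in A$ such that $S=A\setminus\{a\}$ is independent and $F+S$ is balanced.

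A component of $H+S$ that avoids $B$ is also a component of $F+S$. Hence $B$ meets every odd component of $H+S$. Moreover, $B$ does not induce a triangle in $H+S$. Indeed, such a triangle would use the new edge, so $S$ would consist of two common neighbours of $u$ and $v$ and $B$ would induce a path in $G$, contrary to Claim~\ref{cl:one}. Proposition~\ref{prop:parity} now gives $b\in B$ such that $T=B\setminus\{b\}$ is independent in $H+S$ and $G'=H+S+T$ is balanced.

In the paths of $\mathcal D$, subdivide the edge on $S$ with $u$ if $S\neq\emptyset$, and the edge on $T$ with $v$ if $T\neq\emptyset$. These edges are distinct and do not belong to $G$, so the resulting paths cover precisely the edges of $G$ other than $au$, $uv$ and $vb$. If $a\neq b$, add the path $auvb$. If $a=b$, the three edges form a triangle. Since $G$ is connected and $n\neq3$, one of our paths meets this triangle, and we decompose their union into two paths by Proposition~\ref{prop:triangle}. Again we have decomposed $G$ into $|\mathcal D|+1$ paths.
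\end{proofclaim}

Claims~\ref{cl:one} and~\ref{cl:two} prove the lemma.
\end{proof}

\begin{lemma}\label{lem:structure}
If neither $C_1$ nor $C_2$ occurs in a graph $G$, then $G_E$ is a forest.
\end{lemma}

\begin{proof}
Suppose that $C$ is a cycle of $G_E$. No edge of $C$ is a cut-edge, and $C_2$ does not occur, so every edge of $C$ has a side that induces a triangle. In particular, $C$ has consecutive vertices $u,v,w$ such that $N(v)\setminus\{u\}$ induces a triangle. This triangle contains $w$, and its other two vertices are common neighbours of $v$ and $w$. The edge $vw$ also has a side that induces a triangle, so it forms configuration $C_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every balanced graph of maximum degree at most five has a good path decomposition. Indeed, by Lemmas~\ref{lem:reducible} and~\ref{lem:structure}, the vertices of even degree in a smallest counterexample would induce a forest, contrary to Theorem~\ref{thm:Pyber}.

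Now let $G$ be connected, with $n$ vertices and $\Delta(G)\leq5$. If $n$ is even, then $G$ is balanced and we are done. If $n$ is odd, then some vertex has even degree, which is at most four. Attach a new leaf to this vertex. The resulting graph is balanced and has maximum degree at most five, so it decomposes into at most $(n+1)/2=\lceil n/2\rceil$ paths. Deleting the leaf shortens or removes one of these paths, and leaves the required decomposition of $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBB} A. Blanch\'e, M. Bonamy and N. Bonichon, Gallai's path decomposition in planar graphs, arXiv:2110.08870 (2021).

\bibitem{BP} M. Bonamy and T. J. Perrett, Gallai's path decomposition conjecture for graphs of small maximum degree, \emph{Discrete Math.} 342 (2019), 1293--1299; arXiv:1609.06257.

\bibitem{BJ} F. Botler and A. Jim\'enez, On path decompositions of $2k$-regular graphs, \emph{Discrete Math.} 340 (2017), 1405--1411.

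\bibitem{BS} F. Botler and M. Sambinelli, Towards Gallai's path decomposition conjecture, arXiv:1911.04546 (2019).

\bibitem{BSCL} F. Botler, M. Sambinelli, R. S. Coelho and O. Lee, On Gallai's and Haj\'os' conjectures for graphs with treewidth at most 3, arXiv:1706.04334 (2017).

\bibitem{CFL} Y. Chu, G. Fan and Q. Liu, On Gallai's conjecture for graphs with maximum degree 6, \emph{Discrete Math.} 344 (2021), 112212.

\bibitem{Fan} G. Fan, Path decompositions and Gallai's conjecture, \emph{J. Combin. Theory Ser. B} 93 (2005), 117--125.

\bibitem{FK} O. Favaron and M. Kouider, Path partitions and cycle partitions of Eulerian graphs of maximum degree 4, \emph{Studia Sci. Math. Hungar.} 23 (1988), 237--244.

\bibitem{Lovasz} L. Lov\'asz, On covering of graphs, in \emph{Theory of Graphs} (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, 231--236.

\bibitem{Pyber} L. Pyber, Covering the edges of a connected graph by paths, \emph{J. Combin. Theory Ser. B} 66 (1996), 152--159.

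\bibitem{ZLH} J. Zhang, Q. Liu and Y. Hong, Gallai's path decomposition conjecture for $K_5$-minor-free graphs, arXiv:2611.21673 (2026).

\end{thebibliography}

\end{document}
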